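# Scaling of the Entire Relaxation Spectrum of the Critical Two-Dimensional Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlation times of all relaxation modes are determined, up to factors $L^{o(1)}$, for single-spin-flip dynamics of the critical Ising model on an $L\times L$ torus. Uniformly in $k$, the correlation time of mode $k$ equals the longest correlation time of a torus of size $L/\sqrt{\ln k}$, divided by $\ln k$. Hence mode $k$ shares the dynamic exponent of the slowest mode precisely when $\ln k=L^{o(1)}$, and the number of modes obeys an analog of Cardy's formula. The proof uses no scaling hypothesis.

---

At a critical point the transfer matrix of a strip has a whole tower of correlation lengths, each proportional to the width of the strip. Conformal invariance even fixes the rate at which these levels proliferate [1]. The Markov matrix of a stochastic dynamics has a tower of its own, made of correlation times. Dynamic scaling asserts that these too diverge with a single exponent $z$, but here no exact solution is available.

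For the two-dimensional Ising model the evidence is numerical. Nightingale and Blöte [2] computed five correlation times for sizes $L\le20$ and found all of them compatible with $z\approx2.167$; see also Ref. [3]. The rigorous results known to us concern the slowest mode alone. Lubetzky and Sly [4] bounded its correlation time above by a power of $L$, and Masaoka, Soejima and Watanabe [5] bounded it below by $c(L/\ln L)^2$. This leaves open whether even the second mode scales like the first. In this Letter we prove that it does, and we determine the scaling of all $2^{L^2}-1$ modes.

Let $\mu$ be the Boltzmann distribution of the critical nearest-neighbor model on the $L\times L$ torus. For a set $A$ of sites, $E_A$ averages over the spins in $A$ with all others held fixed. The corresponding variance is $\mathrm{Var}_A$, and $\mathrm{Ent}_Ag=E_A(g\ln g)-E_Ag\,\ln E_Ag$. The heat-bath Markov matrix is $1-M/L^2$, where $M=\sum_x(1-E_x)$. We write
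$$\mathcal E(f)=\mu(fMf)=\sum_x\mu(\mathrm{Var}_xf),\qquad P_t=e^{-tM}.$$

Let $\mathcal S$ be any group, possibly trivial, composed of translations, rotations, reflections and spin inversion. Let $0=\omega_0<\omega_1\le\dots\le L^2$ be the eigenvalues of $M$ on $\mathcal S$-invariant functions, and $\tau_{Lk}=1/\omega_k$ the correlation times, measured in sweeps. By $\tau_L$ we denote the longest correlation time for trivial $\mathcal S$. Torus sizes are rounded down, but not below 3. Our result is the following.

*For every $\varepsilon>0$ there is a constant $C'$ such that, for all $L\ge3$, all $\mathcal S$ and all modes $k\ge1$,*
$$\frac{L^{-\varepsilon}}{C'}\,\frac{\tau_\ell}{\ln(k+2)}\;\le\;\tau_{Lk}\;\le\;C'L^{\varepsilon}\,\frac{\tau_\ell}{\ln(k+2)},\qquad \ell=\frac{L}{\sqrt{\ln(k+2)}}.\tag{1}$$

Thus mode $k$ relaxes like $\ln k$ blocks of size $\ell$, each excited in its slowest mode. Such counting is familiar as a scaling argument in field theories with $z\ne1$ [6]. By the min-max principle, Eq. (1) extends to all reversible single-flip rates that respect $\mathcal S$ and lie between two positive constants.

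The obstacle to a proof is that a decomposition into blocks freezes the spins around each block, and a frozen block might relax far more slowly than any torus. We remove it in three steps. By following interfaces, the frozen boundary is reduced to a bounded number of plus and minus arcs. These arcs are imitated by a weak magnetic field. Finally, that field is treated as a mild reweighting of $\mu$.

Throughout, $\Lambda_r=\{-r,\dots,r\}^2$ and distances are in the maximum norm. Constants $c,C$ are absolute, while $c',C'$ may depend on $\varepsilon$. A *system* is the Ising model at the critical coupling on a set of sites, in an arbitrary field with values in $[-\infty,\infty]$. This covers frozen spins and boundary conditions. We use six published facts.

(i) In zero field, merge the spins of $\Lambda_a$ into one spin and those outside $\Lambda_b$ into another. For $b\ge2a+2$ their correlation is at most $\min\{1-c,\,C[(a+1)/b]^c\}$. Moreover, $\mu(\sigma_x\sigma_y)\le C(1+|x-y|)^{-1/4}$. Both follow from the crossing and one-arm estimates of Ref. [7].

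(ii) On any ferromagnetic graph, the change in the magnetization of one spin when another is switched from frozen minus to frozen plus is largest in zero field [8].

(iii) Let simply connected lattice domains with one plus arc and one minus arc converge in the Carathéodory sense as the mesh vanishes. The conformal images of the interface in the unit disc $\mathbb D$ then converge in law, as curves, to SLE$_3$ [9]. This curve meets $\partial\mathbb D$ only at its end points, and with positive probability it passes on a prescribed side of a given compact subset of $\mathbb D$ [10].

(iv) In a square with plus boundary the interface loops converge to CLE$_3$ [11]. In particular, the number of their crossings of a fixed annulus is tight.

(v) In $\Lambda_{4m}$ with free boundary and field $Hm^{-15/8}$, the probability that a circuit of plus spins in $\Lambda_{3m}$ surrounds $\Lambda_m$ tends to one as $m\to\infty$ and then $H\to\infty$. This is the necklace construction in Sec. 3 of Ref. [12].

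(vi) By the inequalities of Griffiths and Newman [13], $\mu(e^{\sum h_x\sigma_x})\le\exp[\tfrac12\mathrm{Var}_\mu\sum|h_x|\sigma_x]$.

We also use monotonicity. The operators $E_A$ and $P_t$ preserve increasing functions. When driven by the same random numbers, stationary processes with ordered fields are ordered at all times. If two ordered fields differ only on a set $S$, the equilibrium configurations have an ordered coupling in which every disagreement is joined to $S$ by a nearest-neighbor path of disagreements [14].

Our basic static estimate is this. *If the fields of two systems differ only on $m$ squares $x_i+\Lambda_a$, and $b\ge2a+2$, then their marginals outside the squares $x_i+\Lambda_b$ have ratio at most*
$$\exp\{Cm[(a+1)/b]^c\}.\tag{2}$$
It suffices to treat one square. Let $Z(\alpha,\eta)$ be the partition function of $\Lambda_b\setminus\Lambda_a$ with inner spins $\alpha$ and outer spins $\eta$, and put $e^{4J}=Z(+,+)Z(-,-)/[Z(+,-)Z(-,+)]$. Since $\ln Z$ is supermodular,
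$$0\le\ln\frac{Z(\alpha,\eta)Z(-,-)}{Z(\alpha,-)Z(-,\eta)}\le4J .$$
The conditional laws of $\eta$ for any two values of $\alpha$ therefore have ratio at most $e^{8J}$, and both marginals are mixtures of these laws. Now $J$ is the effective coupling of the two merged spins in (i). Cancel the effective field on the inner one and apply (ii). This bounds $\tanh J$ by the zero-field correlation, which proves (2). One consequence is that (v) holds for arbitrary boundary conditions, and so does (iv) for annuli away from the boundary.

Next we construct a smoothing operator. For $s\ge100$, take a sequence of integers with successive differences between $s/10$ and $s/3$, colored cyclically by 1, 2, 3. On the torus we require $s\le L/10$ and a number of terms divisible by three. The grid $G_i$ consists of the sites having a coordinate of color $i$. Its cells are rectangles with sides less than $s$.

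Let $\pi$ be a system on a set $W$ that is covered by $n$ squares of side $s$. Put $R_i=E_{W\setminus G_i}$ and $Q=R_1R_2R_3$. With $b$ running over the cells of all three grids, intersected with $W$, we claim that
$$C^{-n}\le Q(\sigma,\eta)/\pi(\eta)\le C^n,\tag{3}$$
$$\pi[(f-Qf)^2]\le3\sum_b\pi(\mathrm{Var}_bf),\tag{4}$$
$$\mathrm{Ent}_\pi f^2\le\sum_b\pi(\mathrm{Ent}_bf^2)+Cn\,\pi(f^2).\tag{5}$$

To prove (3), suppose that a law has its marginal outside a set $Z$ within a factor $C^n$ of that of $\pi$. By (2), after resampling $W\setminus G_i$ the same holds, with a larger $C$, outside the $s/30$-neighborhood of $Z\cap G_i$. Start from $Z=W$. After two steps every point of $Z$ is within $s/15$ of a line of $G_1$ and of a perpendicular line of $G_2$. Hence $Z$ misses $G_3$, and the third step empties it.

For (4), write $1-Q=(1-R_1)+R_1(1-R_2)+R_1R_2(1-R_3)$. The cells of one grid are conditionally independent, so variance is subadditive over them.

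For (5), let $\nu=f^2\pi$ be normalized. Partition $W$ into sets $A_1,A_2,A_3$ with $A_i$ at distance at least $s/20$ from $G_i$. This is possible because a site can be closer than that to only one horizontal and one vertical line. Letting sets stand for their spins, we have
$$\mathrm{Ent}_\pi f^2=\sum_i\nu\Big[\ln\frac{\nu(A_i|A_{<i})}{\pi(A_i|A_{<i})}\Big].$$
In term $i$, condition also on $G_i$. In the numerator this can only raise the average, and by (2) it changes the denominator by at most a factor $C^n$. By the chain rule, the new term is at most $\pi(\mathrm{Ent}_{W\setminus G_i}f^2)$. Subadditivity over the cells gives (5).

We measure fluctuations on scale $r$ by
$$\mathcal D_r(f)=r^{-2}\sum_x\mu(\mathrm{Var}_{x+\Lambda_r}f).$$
For bounded $r$ this is at most a constant times $\mathcal E(f)$. The lower bound in (3) shows that $Q$ contracts functions of mean zero by a factor $1-C^{-n}$. With (4), this gives $\mathrm{Var}_\pi f\le C^n\sum_b\pi(\mathrm{Var}_bf)$. Apply it with bounded $n$, to $\Lambda_{2r}$ and to the torus, and average over translations. As $\mu(\mathrm{Var}_Af)$ increases with $A$, we obtain
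$$\mathcal D_{2r}\le C\mathcal D_r,\qquad \mathrm{Var}_\mu f\le C(L/r)^C\,\mathcal D_r(f)\qquad(100\le r\le L/10),\tag{6}$$
where the second inequality uses the first repeatedly. In particular $\tau_L\le CL^C$, the bound of Ref. [4].

We now define a relaxation time for frozen blocks. Fix $\varepsilon<1/2$. The parameters $K,\delta,N,H,r_0$ below are chosen in this order and depend only on $\varepsilon$. For $r\ge r_0$ put $s=\lfloor r/K\rfloor$ and $w=\lfloor\delta r\rfloor$. Fix grids whose lines stay at least $s/50$ away from the coordinates $\pm r$. Let $B=C^{K^2}$ be the upper bound in (3) for $W\subset\Lambda_{2r}$.

Draw sites as unit squares. Call $(D,\eta)$ *admissible* if $D$ is simply connected, $\Lambda_{r+w}\subset D\subset\Lambda_{r+2w}$, and the boundary signs $\eta$ change at most $N$ times along $\partial D$. Let $\pi$ be the system on $D$ with these signs and no other field. Let $g_\pm=Q(\pm,\cdot)/\pi$ be the densities obtained from the all-plus and all-minus configurations. They are monotone and lie in $[0,B]$.

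Each density $g=g_\pm$ has the form $R_3u$, with $u\ge0$ a function of the spins on $G_2$. Define $\tilde g$ from $g$ by setting the spins outside $\Lambda_r$ to plus. The spins of $G_3$ so affected lie in $CK$ squares of radius $2w$, centered at distance at least $s/50$ from $G_2$. By (2), the ratio of $g$ and $\tilde g$ lies between $\exp[\pm CK(\delta K)^c]$. We choose $\delta$ so small that
$$|g-\tilde g|\le1/(1000B).\tag{7}$$

Let $t(r)$ be the least $t\ge1$ such that $\mathrm{Var}_\pi(P_tg_\pm)\le1/16$ for every admissible domain, where $P_t$ refers to the dynamics in $D$. Put $t(r)=1$ for $r<r_0$, and $T(r)=\max_{\rho\le r}t(\rho)$.

The time $t=t(r)$ controls all functions on $D$. As in Ref. [15], it is enough to examine increasing ones. The kernel $R=QP_{2t}Q^*$ preserves increasing functions, and for such a function $f$,
$$Rf(+)-Rf(-)=\pi\big[P_{2t}(g_+-g_-)\;Q^*f\big]\le\tfrac14[f(+)-f(-)].$$
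Every function is a difference of two increasing ones, so the nontrivial eigenvalues of $R$ are at most $1/4$. Thus $\|QP_t\|\le1/2$ on functions of mean zero. Write $f=(f-Qf)+Q(f-P_tf)+QP_tf$ and use (4) and $\|f-P_tf\|^2\le t\,\mathcal E_\pi(f)$. This gives
$$\mathrm{Var}_\pi f\le8t(r)\,\mathcal E_\pi(f)+24\sum_b\pi(\mathrm{Var}_bf).\tag{8}$$

Admissible domains arise from $\mu$ by exploration. Reveal all spins outside $D=\Lambda_{r+2w}$. At a vertex of $\partial D$ where the sign changes, consider the square of $D$ along the plus edge. If it lies outside $\Lambda_{r+w}$, reveal it, keep as $D$ the component containing $\Lambda_{r+w}$, and reveal the other components. Repeat as long as possible. The final $D$ is simply connected. Given the revealed spins, those in $D$ form a system with the revealed boundary signs.

By induction, every plus boundary square is joined to the exterior of $\Lambda_{r+2w}$ by a nearest-neighbor plus path. Every minus one is so joined by a minus path that may take diagonal steps. Paths of these two kinds cannot cross. At the end, all sign changes are at vertices of $\Lambda_{r+w}$. Hence $m$ sign changes force $m$ interface crossings of the annulus $\Lambda_{r+2w}\setminus\Lambda_{r+w}$. By (iv), for any constant $p>0$ we can choose $N$ so that, for large $r$ and given any spins outside $\Lambda_{2r}$, the final domain is inadmissible with probability at most $p/B^2$.

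Since $D\supset\Lambda_r$, we have $\mu(\mathrm{Var}_{\Lambda_r}f)\le\mu(\mathrm{Var}_Df)$. On admissible domains we use (8). Its cell terms, averaged over the exploration, do not exceed those of the full cells in $\Lambda_{2r}$, because conditioning lowers the mean variance.

On inadmissible domains we bound the variance by the mean square of $f_0=f-E_{\Lambda_{2r}}f$. We then use $f_0^2\le2(f_0-Q'f_0)^2+2(Q'f_0)^2$, where $Q'$ is the smoothing operator of $\Lambda_{2r}$. By (3), $(Q'f_0)^2\le B^2\,\mathrm{Var}_{\Lambda_{2r}}f$. Altogether,
$$\mu(\mathrm{Var}_{\Lambda_r}f)\le8t(r)\sum_{x\in\Lambda_{2r}}\mu(\mathrm{Var}_xf)+30\sum_b\mu(\mathrm{Var}_bf)+2p\,\mu(\mathrm{Var}_{\Lambda_{2r}}f).$$
There are at most $CK^2$ cells. Sum over translations, and take for $p$ an absolute constant so small that (6) absorbs the last term. The result is
$$\mathcal D_r\le C_0\,[\,t(r)\,\mathcal E+\mathcal D_{\lfloor r/K\rfloor}]\qquad(r_0\le r\le L/10),\tag{9}$$
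with $C_0$ independent of $K$.

Entropies obey a similar recursion. Put $\mathrm{Ent}^*_bf=\sup_{a\in\mathbb R}\mathrm{Ent}_b(f+a)^2$. Let $\mathcal L_r(f)$ be the maximum of $r^{-2}\sum_x\mu(\mathrm{Ent}^*_{x+b}f)$ over rectangles $b\subset\Lambda_r$. For bounded $r$ it is again at most a constant times $\mathcal E(f)$. Rothaus' inequality [16] states that
$$\mathrm{Ent}^*_bf\le\mathrm{Ent}_b(f-E_bf)^2+2\,\mathrm{Var}_bf .$$
Applying (5) to $f-E_bf$ and summing over translations, we find $\mathcal L_r\le C_0\mathcal L_{\lfloor r/K\rfloor}+CK^2\mathcal D_r$, after enlarging $C_0\ge2$ if necessary.

We choose $K$ so that $C_0\le K^\varepsilon$ and iterate both recursions. We then apply (5) on the torus with $s=r$, averaged over translations of the grids. For $100\le r\le L/10$ this yields
$$\mathcal D_r\le C'r^\varepsilon T(r)\,\mathcal E,\tag{10}$$
$$\mathrm{Ent}_\mu f^2\le C'r^{2\varepsilon}T(r)\,\mathcal E(f)+C(L/r)^2\mu(f^2).\tag{11}$$

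These inequalities limit how slow the torus can be. For the converse we must imitate a frozen boundary by a field. Write $\pi^{\eta,h}$ for the system on $D$ with boundary signs $\eta$ and field $h=h^+-h^-$, and put $\theta=1/(1000B^2)$.

*There are $H$ and $r_0$ such that, for $r\ge r_0$, every admissible domain carries a field $|h|\le Hr^{-15/8}$ for which*
$$\pi^{\eta,h^+}(\varphi)-\pi^{\eta,-h^-}(\varphi)\le\theta,\qquad\pi^{+,h}(\varphi)-\pi^{-,h}(\varphi)\le\theta\tag{12}$$
*for all increasing functions $0\le\varphi\le1$ of the spins in $\Lambda_r$.* In words, the field is hardly noticed in $\Lambda_r$, and yet it screens $\Lambda_r$ from the boundary.

If this were false, there would be admissible domains $D_j$, with $r_j\to\infty$, for which $H=j$ fails. We show that one fixed $H$ works along a subsequence. Rescale $D_j$ by $1/r_j$. Along a subsequence, the conformal maps from $\mathbb D$ that fix the origin converge locally uniformly to a map $\Phi$, whose image contains $(-1-\delta,1+\delta)^2$. We may also assume that the preimages of the sign changes converge. Let $Z\subset\partial\mathbb D$ be the set of their limits, enlarged if necessary to two points. After a further extraction, each arc $I$ of $\partial\mathbb D\setminus Z$ has a definite sign, which its closed subarcs carry for large $j$.

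Let $\kappa$ be small. By Wolff's length–area lemma [17], each point of $Z$ is the center of a disc of radius less than $\kappa$ whose boundary arc in $\mathbb D$ has an image of length at most $\kappa$. These images lie at distance at least $\delta/2$ from $[-1,1]^2$. Let $\rho$ be the smallest of the radii. Let $I'$ and $I''$ be the parts of $I$ at Euclidean distance at least $\rho/4$ and $\rho/2$ from $Z$. For $\gamma\ll\rho$ define the disjoint compact collars
$$U_I=\Phi\{u\zeta:\ \zeta\in I'',\ 1-2\gamma\le u\le1-\gamma/2\}.$$
The field has magnitude $Hr^{-15/8}$ and the sign of $I$ on $U_I$, and vanishes elsewhere. We fix $\kappa$ first, then $\gamma$, then $H$.

Consider the first inequality in (12). By the disagreement coupling, $\pi^{\eta,h^+}(\varphi)-\pi^{\eta,0}(\varphi)$ is at most the $\pi^{\eta,0}$-probability of a minus path from some plus collar $U_I$ to $\Lambda_r$. For each $I$ this probability only increases if the boundary is made minus everywhere except on $I'$.

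With that boundary condition, let the interface be the boundary of the plus cluster of $I'$. The event that $\Lambda_r$ lies on its minus side is decreasing. By (iii), its probability is bounded below for large $j$, independently of $\gamma$. If this event and the minus path both occur, a site of $U_I$ lies on the minus side, so the image of the interface comes within $3\gamma$ of $I''$. By (iii), the probability of that tends to zero as $j\to\infty$ and then $\gamma\to0$. The FKG inequality now shows that the probability of the minus path tends to zero too, whatever the value of $H$. Minus collars are treated symmetrically. This fixes $\gamma$ and proves the first inequality.

For the second, remove the small discs from $\{|\zeta|<1-\gamma\}$, and let $\Gamma$ be the image under $\Phi$ of the boundary of what remains. This Jordan curve surrounds $[-1,1]^2$. It consists of long arcs interior to the collars and at most $N+2$ short arcs of length at most $\kappa$. Cover each short arc by a square of radius $2\kappa$. In both systems freeze the spins in these squares, to the sign of $h$ where $h\neq0$ and to plus elsewhere. By (2), this changes the marginals on $\Lambda_r$ by at most a factor $\exp[C(N+2)(\kappa/\delta)^c]$. We choose $\kappa$ so that the resulting error is below $\theta/2$.

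A path of disagreements from $\partial D$ to $\Lambda_r$ must now cross a long arc. Cover the long arcs by a fixed number of boxes $x+\Lambda_m$, with $m$ proportional to $r$ and $x+\Lambda_{4m}$ inside the collar. In a plus collar, the path is a minus crossing of one of the annuli $x+(\Lambda_{3m}\setminus\Lambda_m)$ in the lower configuration. In a minus collar, it is a plus crossing in the upper one. Spins frozen to the sign of the field only make such crossings less likely. By (v), their total probability is below $\theta/2$ for large $H$ and $j$. This proves (12). We take $r_0$ large enough that also $|h|\le1$.

We can now transplant a slow mode from a frozen block to the torus. *For every $r\ge1$ and $L\ge10r$ there are functions $\psi$ and $F$, bounded by one, such that $\psi$ depends only on the spins in $\Lambda_{2r+1}$ and, with $t=t(r)$,*
$$E_{\Lambda_{2r}}\psi=0,\qquad\mu(\psi F)\ge c',\qquad\mathcal E(F)\le C't^{-1+\varepsilon}.\tag{13}$$

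If $t=1$, take $F=\sigma_0$ and $\psi=(\sigma_0-E_0\sigma_0)/2$. Otherwise $\mathrm{Var}_\pi(P_tg)=1/16$ for some admissible domain and some $g=g_\pm$. Let $X$ be the stationary process in that domain, so that $g(X_0)$ and $g(X_{2t})$ have covariance $1/16$. Let $Y$ be the stationary process on the torus in the field $h$ of Eq. (12). Its distribution is $\mu_h=e^V\mu/\mu(e^V)$, where $V=\sum h_x\sigma_x$.

Both $X$ and the stationary process of $\pi^{\eta,h}$ lie between those of $\pi^{\eta,-h^-}$ and $\pi^{\eta,h^+}$. On $D$, both $Y$ and the process of $\pi^{\eta,h}$ lie between those of $\pi^{-,h}$ and $\pi^{+,h}$. Since $\tilde g$ is monotone, (12) gives
$$\mathbb E\,|\tilde g(X_u)-\tilde g(Y_u)|\le2B\theta$$
at every time $u$. It also shows that $\bar g$, the $\mu_h$-average of $\tilde g$ given the spins outside $\Lambda_{2r}$, is within $B\theta$ of its mean.

Put $F_0=P^h_{2t}\tilde g$, using the dynamics in the field, and $\psi_0=e^V(\tilde g-\bar g)/\mu(e^V)$. Then $E_{\Lambda_{2r}}\psi_0=0$. Collecting the errors, including (7), and using the spectral theorem, we find
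$$\mu(\psi_0F_0)=\mu_h[(\tilde g-\bar g)F_0]\ge\tfrac1{16}-\tfrac7{1000},\qquad\mathcal E_h(F_0)\le B^2/t .$$

It remains to remove the field from the quadratic form. By (i) and (vi), $1\le\mu(e^{\lambda V})\le e^{C'\lambda^2}$, so $V$ has Gaussian tails. Put $\psi_1=(1-E_{\Lambda_{2r}})(\psi_0\mathbf 1_{V\le A_0})$ and $F_1=\chi(V)F_0$. Here $\chi$ rises linearly from 0 at $-A-1$ to 1 at $-A$, with $A=A_1(1+\sqrt{\ln t})$. Choosing the constants $A_0$ and then $A_1$ large keeps $\mu(\psi_1F_1)\ge1/30$.

Both $\mathcal E$ and $\mathcal E_h$ are comparable to the summed mean squares of single-flip increments. A flip changes $V$ by at most 2, and $\mu\le C'e^A\mu_h$ where $V\ge-A-3$. The product rule for increments therefore gives
$$\mathcal E(F_1)\le C'e^A\,\mathcal E_h(F_0)+C'\sum_xh_x^2\;\mu(V\le2-A)\le C'e^{C'\sqrt{\ln t}}/t ,$$
since $\sum h_x^2\le C'$ and the last probability is at most $1/t$ for large $A_1$. Dividing $\psi_1$ and $F_1$ by constants proves (13).

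A single such pair produces exponentially many slow modes. Take $n\le(L/20r)^2$ translates $(\psi_i,F_i)$ whose boxes $\Lambda_{2r+1}$ are disjoint. Given $\sigma$ distributed according to $\mu$, draw independent signs $y_i$ with means $\psi_i(\sigma)$. By the first property in (13), every nonempty product of distinct $\psi_i$ has mean zero. Hence $y$ is uniform on $\{\pm1\}^n$.

Let $\sigma'$ be the configuration reached from $\sigma$ after a time $u=c't(r)^{1-\varepsilon}$. If this constant is small enough, then
$$\mathbb E[y_iF_i(\sigma')]=\mu(\psi P_uF)\ge\mu(\psi F)-\sqrt{u\,\mathcal E(F)}\ge c'.$$
By Pinsker's inequality, the mutual information of $y_i$ and $\sigma'$ is at least $c'$. As the $y_i$ are independent, $I(y;\sigma')\ge c'n$. The $\mathcal S$-orbit $o$ of $\sigma'$ has at most $16L^2$ elements, so $I(y;o)\ge c'n-\ln(16L^2)$.

Let $\mathsf A$ map a function of $y$ to its conditional expectation given $\sigma$. This is a contraction of rank at most $2^n$. Let $\Pi$ project on the $\mathcal S$-invariant functions. By Jensen's inequality, the Hilbert–Schmidt norm satisfies
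$$\|\Pi P_u\mathsf A\|_{\rm HS}^2=\sum_{y,o}\frac{\mathbb P(y,o)^2}{\mathbb P(y)\,\mathbb P(o)}\ge e^{I(y;o)} .$$
Expand the left side in eigenvectors of $M$. Each invariant mode with $\omega\le n/u$ contributes at most one, and all the others together contribute at most $2^ne^{-2n}\le1$. Consequently
$$\#\{k:\ \omega_k\le C'n\,t(r)^{-1+\varepsilon}\}\ \ge\ \frac{e^{c'n}}{16L^2}-1.\tag{14}$$

We are ready to assemble Eq. (1). Write $a\lesssim b$ for $a\le C'L^{C\varepsilon}b$. Equations (6) and (10) give $\tau_L\le C'(L/r)^Cr^\varepsilon T(r)$. Using $F$ from (13) as a trial function gives $\tau_L\ge c'T(L/10)^{1-\varepsilon}$, and hence $T(r)\le C'r^C$. These bounds hold on tori of every size. Combining them, we find
$$\tau_r\lesssim T(r)\lesssim\tau_r,\qquad T(r)\le T(r')\lesssim(r'/r)^C\,T(r)\qquad(1\le r\le r'\le CL).\tag{15}$$

For the lower bound on $\tau_{Lk}$, take $n=\lceil C'\ln[(k+2)L]\rceil$, so that the right side of (14) is at least $k+1$. Put $r=L/(20\sqrt n)$, and note that $\ell/r\le C'\sqrt{\ln L}$. If $r\ge1$, apply (14) at the scale $\rho\le r$ where $t(\rho)=T(r)$. With (15) this gives $\omega_k\lesssim\ln(k+2)/\tau_\ell$. If $r<1$, the same follows from $\omega_k\le L^2\le400n$ and $\tau_\ell\le C\ell^C$.

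For the upper bound it suffices to take $\mathcal S$ trivial. Put $r=\lfloor a\ell\rfloor$, with $a$ a large absolute constant. If $r>L/10$, then $k$ is bounded and the claim follows from $\omega_k\ge\omega_1$ and (15).

Otherwise we use Gross's theorem [18]: if $\mathrm{Ent}_\mu f^2\le S\mathcal E(f)+b\mu(f^2)$, then $\|P_u\|_{2\to q}\le e^{b/2}$ for $q=1+e^{4u/S}$. Take $S$ and $b$ from (11) and $q=L^2$, so that $u\lesssim T(r)$. Every configuration has probability at least $e^{-CL^2}$, so the $q$-norm is comparable to the maximum norm. Therefore
$$(k+1)e^{-2u\omega_k}\le\mathrm{Tr}\,P_{2u}\le\|P_u\|^2_{2\to\infty}\le e^{C(L/r)^2}\le\sqrt{k+1}$$
for large $a$. Thus $\omega_k\ge\ln(k+1)/(4u)$, and (15) gives $\tau_{Lk}\lesssim\tau_\ell/\ln(k+2)$. Since $\varepsilon$ was arbitrary, Eq. (1) is proved.

Two consequences follow. By (1) and (15),
$$L^{-o(1)}\ln(k+2)\le\tau_L/\tau_{Lk}\le L^{o(1)}[\ln(k+2)]^C .$$
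*Hence $\tau_{Lk}=\tau_LL^{o(1)}$ if and only if $\ln(k+2)=L^{o(1)}$.* The independence of the exponent from the mode, observed for five modes in Ref. [2], thus holds for every fixed $k$ and for every $k$ up to any power of $L$. This conclusion does not presuppose that $z$ exists.

If moreover $\tau_L=L^{z+o(1)}$, then Eq. (1) gives every exponent in the spectrum. For $\ln(k+2)=L^{\alpha+o(1)}$ with $0\le\alpha\le2$,
$$\tau_{Lk}=L^{\,z-\alpha(1+z/2)+o(1)} .$$
Equivalently, let $\mathcal N(\omega)$ be the number of modes with rate below $\omega=L^v$, where $-z<v<2$. Then
$$\ln\mathcal N(\omega)=(\omega L^z)^{2/(2+z)}\,L^{o(1)} .$$
This is the analog of Cardy's formula for the Markov matrix. With the numerical value of $z$ from Ref. [2], its exponent is about $0.48$.

We close with the limits of the result. The factors $L^{\pm\varepsilon}$ are too coarse to decide the universality of amplitude ratios, and the proof treats nearest-neighbor couplings only. Equation (1) covers the full spectrum and every invariant sector, including that of the even modes of Ref. [2]. If only odd modes are counted, we obtain just the upper bound on $\tau_{Lk}$.

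---

[1] J. L. Cardy, Nucl. Phys. B **270**, 186 (1986).

[2] M. P. Nightingale and H. W. J. Blöte, Phys. Rev. Lett. **80**, 1007 (1998); arXiv:cond-mat/9708063.

[3] M. P. Nightingale and H. W. J. Blöte, Phys. Rev. B **62**, 1089 (2000).

[4] E. Lubetzky and A. Sly, Commun. Math. Phys. **313**, 815 (2012). The use of crossing estimates to control block updates, as in our Eq. (6), originates there.

[5] R. Masaoka, T. Soejima and H. Watanabe, arXiv:2502.09908.

[6] H. A. González, D. Tempo and R. Troncoso, arXiv:1107.3647; E. Shaghoulian, arXiv:1508.02728.

[7] H. Duminil-Copin, C. Hongler and P. Nolin, Commun. Pure Appl. Math. **64**, 1165 (2011).

[8] J. Ding, J. Song and R. Sun, Probab. Theory Relat. Fields **186**, 477 (2023).

[9] D. Chelkak, H. Duminil-Copin, C. Hongler, A. Kemppainen and S. Smirnov, C. R. Math. **352**, 157 (2014); A. Kemppainen and S. Smirnov, Ann. Probab. **45**, 698 (2017). We use only the convergence in the disc, not that of the curves mapped back to the domain.

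[10] S. Rohde and O. Schramm, Ann. Math. **161**, 883 (2005); G. F. Lawler, *Conformally Invariant Processes in the Plane* (AMS, 2005).

[11] S. Benoist and C. Hongler, Ann. Probab. **47**, 2049 (2019).

[12] F. Camia, J. Jiang and C. M. Newman, Commun. Pure Appl. Math. **73**, 1371 (2020); arXiv:1707.02668.

[13] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[14] J. van den Berg and C. Maes, Ann. Probab. **22**, 749 (1994).

[15] Ş. Nacu, Probab. Theory Relat. Fields **127**, 177 (2003).

[16] O. S. Rothaus, J. Funct. Anal. **64**, 296 (1985). For recursions in scale of this kind away from criticality, see F. Martinelli, Lecture Notes in Math. **1717**, 93 (1999).

[17] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps* (Springer, 1992).

[18] L. Gross, Am. J. Math. **97**, 1061 (1975); for Markov chains, P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **6**, 695 (1996).
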